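# Canonical existentially closed extensions of locally finite groups via linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that every infinite locally finite group G has a canonical existentially closed extension of the same cardinality, increasing with G. We give a short elementary proof. In Hall's tower of symmetric groups, we replace Sym(K) by the group of orbit-preserving permutations of the set of linear orders on K. Unlike Sym(K), this group depends functorially on K. We then reprove Shelah's companion theorems on prime full extensions and on complete full extensions, the latter without black boxes or club guessing.

## 1. Introduction

All groups are locally finite. A group H is *existentially closed* (e.c.) if, for all finite groups A ≤ B, every embedding of A into H extends to an embedding of B.

Hall [Ha] constructed the countable e.c. group by iterating the regular representation K → Sym(K). He also showed that every locally finite group has an e.c. extension (see [KW, Ch. 6]). His construction is canonical, but it raises the cardinality of infinite groups and does not carry embeddings to embeddings. Shelah removed both defects in the main theorem of [Sh] (Theorem 0.12 and Claim 3.15(1),(1A) there).

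**Theorem A.** Fix an infinite cardinal λ. One can explicitly assign to each group G an e.c. group $\widehat G\ge G$, and to each embedding $f:G\to H$ an embedding $\widehat f:\widehat G\to\widehat H$ extending f, so that:

* (a) $|\widehat G|=|G|+\lambda$.
* (b) $f\mapsto\widehat f$ preserves identities and composition. In particular, isomorphisms extend to isomorphisms.
* (c) $\widehat f(\widehat G)\cap H=f(G)$.
* (d) For groups whose elements are all singletons, the underlying sets can be chosen so that $\widehat G$ is literally a subgroup of $\widehat H$ whenever G ≤ H.

The restriction in (d) is Shelah's, and only prevents clashes between the names of old and new elements. For λ = ℵ₀ the construction preserves all infinite cardinalities.

**Previous work.** The only proofs of Theorem A that I know are those in [Sh]. They develop a calculus of schemes of definable types (§1) and a canonical amalgamation over finite subgroups (§2). They then overcome a possible lack of symmetry, using either special linear orders with many automorphisms (§1) or a symmetrized product of types (§3). Paolini and Shelah [PS, Theorem 4] rely on this construction to answer questions of Hickin about the automorphisms of Hall's group.

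A group is *complete* if it has trivial centre and only inner automorphisms. Complete e.c. groups were constructed by Hickin [Hi] in cardinality ℵ₁, and by Thomas [Th] in every successor cardinality under GCH. For $\mu=\mu^{\aleph_0}$, Dugas and Göbel [DG] embedded every group of size at most μ in a complete e.c. group of size μ⁺. Shelah [Sh, Theorem 5.1] made this extension *full* as well, using club guessing and two black boxes. The preprint [Sh2] studies a variant of fullness in further cardinalities.

**What is new.** The theorems are Shelah's; the contribution is the proofs.

* Section 2 is the entire proof of Theorem A. It uses only finite permutation groups and one direct limit, and needs none of the machinery above. I do not claim that $\widehat G$ is isomorphic to the particular groups built in [Sh].
* Section 3 reverses the order of [Sh]. It deduces the existence of enough definable types from Theorem A, and obtains [Sh, Theorem 0.11].
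* Section 4 proves all of [Sh, Theorem 5.1], under weaker hypotheses on the types. The only results it quotes are Fodor's lemma and Ulam's theorem on splitting stationary sets.

**Credit for ideas.** The proof of existential closedness is Hall's. Iterating a one-step extension functor is the pattern of Katětov functors [KM]. The group P(K) below is what dynamicists call the full group of an action. Working with all linear orders at once is related to Shelah's use of all coset transversals at once, and to his observation that an order selects transversals [Sh, §§2, 6].

## 2. Proof of Theorem A

For a finite group K, let X(K) be the set of linear orders on the set K. Left multiplication induces an action of K on X(K). This action is **free**, since a finite linear order has no nontrivial automorphism. Define

$$P(K)=\{\pi\in \operatorname{Sym}(X(K)) : \pi(x)\in Kx\ \text{ for all }x\in X(K)\}.$$

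This is a finite group, and the action identifies K with a subgroup of it. We write embeddings as inclusions.

**Lemma 1.**

1. Each embedding K ≤ L of finite groups extends to an embedding P(K) ≤ P(L), compatibly with identities and composition. Moreover, P(K) ∩ L = K.
2. Regard K as a subgroup of Sym(K) by left multiplication. Then K ≤ P(K) extends to an embedding Sym(K) ≤ P(K).

*Proof.* (1) The restriction map X(L) → X(K) is surjective and K-equivariant. By freeness, it maps each K-orbit in X(L) bijectively onto a K-orbit in X(K). Pull back the action of P(K) along these bijections. Explicitly, for π ∈ P(K) and x ∈ X(L),

$$\pi(x)=kx,\qquad\text{where }k\in K\text{ is determined by }\ \pi(x|_K)=k\,(x|_K).$$

This action of P(K) on X(L) preserves the L-orbits, and it is faithful because restriction is surjective. So it embeds P(K) in P(L). The formula shows that this embedding extends K ≤ L. It also shows compatibility with composition, since $(x|_L)|_K=x|_K$ for K ≤ L ≤ M and x ∈ X(M). Finally, if g ∈ P(K) ∩ L, then gx ∈ Kx for x ∈ X(L), so g ∈ K by freeness.

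(2) Choose a point $x_O$ in each orbit O of X(K), and let σ ∈ Sym(K) act by $kx_O\mapsto\sigma(k)x_O$. ∎

Let Λ be the direct sum of λ copies of C₂, and put

$$\widehat G=\varinjlim P^n(K)\qquad(n<\omega,\ \ K\le G\times\Lambda\ \text{ finite}).$$

The connecting maps are the embeddings $P^n(K)\le P^{n+1}(K)$ and $P^n(K)\le P^n(L)$ for K ≤ L. They commute by Lemma 1(1).

**Properties (a)–(c).** The group $\widehat G$ contains G × Λ and is a directed union of |G| + λ finite groups. So it is locally finite and (a) holds.

An embedding f : G → H, extended by the identity on Λ, maps the direct system of G into that of H. This defines $\widehat f$ and gives (b).

Lemma 1(1) and induction give $P^n(K)\cap L=K$ for finite K ≤ L. Hence for G ≤ H we have $\widehat G\cap(H\times\Lambda)=G\times\Lambda$, which gives (c).

**$\widehat G$ is e.c.** Let A ≤ B be finite with $A\le\widehat G$. Choose a group K₀ of the direct system with A ≤ K₀ and |K₀| ≥ 3, and put $K_m=P^m(K_0)\le\widehat G$. By Lemma 1(2), $|K_m|!$ divides $|K_{m+1}|$. So for some m we have $|K_m|=r|B|$ with r an integer.

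Under left multiplication, $K_m$ and the disjoint union of r copies of B are free A-sets of the same size, so they are isomorphic. The action of A on $K_m$ therefore extends to a faithful action of B. This gives an embedding

$$B\to\operatorname{Sym}(K_m)\le K_{m+1}\le\widehat G$$

which is the identity on A.

**Property (d).** It remains only to name the elements. We first show that for subgroups K₁, K₂ of a finite group L,

$$P(K_1)\cap P(K_2)=P(K_1\cap K_2).\tag{1}$$

Write π ∈ P(L) as π(x) = u(x)x with u : X(L) → L. Then π ∈ P(K) exactly when u takes values in K and u(x) depends only on $x|_K$.

Suppose π ∈ P(K₁) ∩ P(K₂), so that u takes values in K₁ ∩ K₂. Let x, y ∈ X(L) agree on K₁ ∩ K₂. We can pass from x to y by repeatedly swapping two adjacent elements whose order disagrees with y. No swapped pair lies inside K₁ ∩ K₂. So each swap preserves the restriction to K₁ or the restriction to K₂, and hence preserves u. Thus u(x) = u(y), proving (1).

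By induction (1) holds for every $P^n$. Hence $\widehat{G_1}\cap\widehat{G_2}=\widehat{G_1\cap G_2}$ inside $\widehat G$ for all G₁, G₂ ≤ G. Each $z\in\widehat G$ is therefore the image of a unique $z'\in\widehat K$ for a *least* finite K ≤ G, and the pair (K, z′) does not change when G is enlarged. Rename each $z\in\widehat G\setminus G$ as the two-element set {∅, (K, z′)}. By (c), inclusions now induce literal inclusions. This proves Theorem A. ∎

## 3. Definable types and full extensions

We restate the definitions of [Sh, 0.9, 1.4, 1.6, 1.15, 1.19] in algebraic language.

A *scheme* s over a finite group K assigns to each group H ≥ K an overgroup H[s] = ⟨H, c⟩ with a distinguished finite tuple c. Every embedding H → H′ over K is required to extend to an embedding H[s] → H′[s] preserving c. A scheme is determined by its values on finite groups, so up to isomorphism there are at most $2^{\aleph_0}$ schemes. An example over K = 1 is the *wreath scheme*

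$$H\mapsto H\wr C_2=(H\times H^d)\rtimes\langle d\rangle ,$$

whose distinguished element is the involution d.

An *instance* of s in G is obtained by identifying K with a subgroup of G, called the *parameter group*. A tuple c′ in an overgroup of G *realizes* this instance over G if ⟨G, c′⟩ ≅ G[s] over G, with c′ ↦ c. It then realizes the instance over every group between K and G.

A set S of schemes is *dense* if for all finite K ≤ L some instance s of S in K has K[s] ≅ L over K. It is *closed* if it is closed under the following operations:

* (i) forming H ↦ H[s][t], where s is over K and t is an instance in K[s];
* (ii) enlarging K to a finite group K′ and replacing c by a tuple from K′[s].

Let S be closed and dense, and let G ≤ H.

* Write $G\le_S H$ if every finite tuple in H realizes over G an instance of S in G.
* H is *S-constructible* over G if it is reached from G by a continuous well-ordered chain with steps $H_{i+1}=H_i[s_i]$, where $s_i$ is an instance of S in $H_i$.
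* H is *(λ, S)-full* over G if, for every A ⊆ H with |A| < λ, each instance of S in ⟨G, A⟩ is realized over ⟨G, A⟩ in H.

By (ii), $G\le_S G[s]$ for every instance s of S in G. The relation $\le_S$ is transitive. Indeed, suppose $G\le_S H\le_S N$, and let a tuple z in N realize over H an instance with parameters y. Then (y, z) realizes an instance over G by (i), and so does z by (ii). Also, for fixed G the relation $G\le_S H$ passes to directed unions of the groups H. Hence S-constructible extensions are $\le_S$-extensions.

The next lemma is a version of [Sh, 1.2(4)], with a direct proof.

**Lemma 2.** If c realizes over G an instance s with parameter group K, and K ≤ L ≤ G, then ⟨L, c⟩ ∩ G = L.

*Proof.* We may assume L is finite. Let g ∈ G ∖ L, and put M = ⟨L, g⟩ and $M^*=\mathbb F_2[M/L]\rtimes M$. Let $v\in M^*$ be the basis vector of the coset L. Its centralizer in M is L. The inclusion M → M\* and its conjugate by v therefore agree on L but not at g. Their extensions ⟨M, c⟩ = M[s] → M\*[s] agree on ⟨L, c⟩. So g ∉ ⟨L, c⟩. ∎

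**Theorem B** ([Sh, 2.13 and 0.11]).

* (a) There is a countable closed dense set of schemes.
* (b) Let S be closed and dense, and let λ ≥ |G| + |S| + ℵ₀. There is an e.c. group H of cardinality λ, S-constructible over G by a chain of length λ, such that every instance of S in H is used at λ steps. It embeds over G in every group that is (λ, S)-full over G. If λ is regular, H is itself (λ, S)-full over G.

*Proof.* (a) Use Theorem A with λ = ℵ₀. For K finite and c a finite tuple in $\widehat K$, the rule $H\mapsto\langle H,c\rangle\le\widehat H$ is a scheme over K, by functoriality. There are countably many such schemes, and they form a dense set because $\widehat K$ is e.c. Close this set under (i) and (ii).

(b) Partition λ into sets $I_j$ (j < λ) of size λ with $\min I_j\ge j$. Start with H₀ = G. Once $H_j$ is built, list the instances of S in $H_j$ as $(s_i)_{i\in I_j}$, each occurring λ times. Put $H_{i+1}=H_i[s_i]$, take unions at limits, and let $H=H_\lambda$.

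Density makes H e.c. It also gives a scheme s with 1[s] = C₂. By Lemma 2 each use of s is a proper extension, so |H| = λ.

For i < λ, the group $H_i$ is generated over G by fewer than λ elements. So an embedding over G of $H_i$ into a (λ, S)-full group extends to $H_{i+1}$, and we obtain an embedding of H by recursion. If λ is regular, every subset of H of size less than λ lies in some $H_i$ with i < λ, so H is (λ, S)-full. ∎

*Remark.* For singular λ, (b) gives fullness along the initial segments of an enumeration, which is the notion of [Sh, 1.15(2)]. The stronger notion is impossible in size λ if S contains the wreath scheme. To see this, write H as a union of subgroups $A_i$ (i < cf λ) of size less than λ, all containing some a ≠ 1. Let $d_i$ realize the wreath scheme over $A_i$, and let d realize it over $\langle a,d_i:i<\operatorname{cf}\lambda\rangle$. Then d commutes with no $a^{d_i}$. But d lies in some $A_i$, which $a^{d_i}$ centralizes.

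## 4. Complete full extensions

**Theorem C.** Let $\mu=\mu^{\aleph_0}$ be infinite, λ = μ⁺ and |G| ≤ μ. Let S be a closed dense set of schemes containing the wreath scheme. Then there is a complete e.c. group H of cardinality λ such that $G\le_S H$ and H is (λ, S)-full over G.

Taking for S the set of all schemes gives [Sh, 5.1(1),(2)]. Part (3) there assumes in addition that S is closed under the symmetrized product and contains four further kinds of schemes.

From Shelah's proof we keep the wreath scheme, limits of products of commuting elements, and the use of Fodor's lemma. We do not predict automorphisms. Instead we label each involution by a stationary set, a familiar device from his non-structure theory.

We quote two facts (see [Je]).

* **Fodor:** a regressive function on a stationary subset of λ is constant on a stationary set.
* **Ulam:** a stationary subset of the successor cardinal λ splits into λ disjoint stationary sets.

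Note also that *an e.c. group has trivial centre and is generated by its involutions, which are all conjugate*. Indeed, each finite subgroup K with |K| ≥ 3 lies, by the regular representation, in a subgroup Sym(K). This subgroup is centreless and generated by involutions, and the involutions of K are conjugate in it.

### The construction

Call an ordinal below λ *special* if it has cofinality ω, and *ordinary* otherwise. Split the special ordinals into stationary sets $W_a$ (a < λ). We build a continuous chain $(G_\alpha)_{\alpha<\lambda}$ of groups of size at most μ, whose underlying sets are subsets of λ. We start with G₀ = G and let H be the union.

**Ordinary α.** Obtain $G_{\alpha+1}$ from $G_\alpha$ by Theorem B(b) with the cardinal μ; note that $|S|\le2^{\aleph_0}\le\mu$. Choose $d_\alpha\in G_{\alpha+1}$ realizing the wreath scheme over $G_\alpha$, and put

$$g_\alpha=d_\alpha g\,d_\alpha\quad(g\in G_\alpha),\qquad D_\alpha=d_\alpha G_\alpha d_\alpha .$$

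The group $D_\alpha$ centralizes $G_\alpha$ and meets it trivially. Hence the groups $D_\alpha$ generate their direct sum D. For an involution a, let

$$I_a=\{\alpha\text{ ordinary}:a\in G_\alpha\},\qquad B_a=\langle a_\alpha:\alpha\in I_a\rangle\le D .$$

The elements of the elementary abelian group $B_a$ are the products $a_U=\prod_{\alpha\in U}a_\alpha$ over finite $U\subseteq I_a$.

**Special δ ∈ $W_a$.** If a is not an involution of $G_\delta$, put $G_{\delta+1}=G_\delta$.

Otherwise, consider the sets $C\subseteq I_a\cap\delta$ such that C ∩ γ is finite for all γ < δ. Under symmetric difference they form an elementary abelian 2-group Q; write $t_C$ for C as an element of Q. Each C is countable, so $|Q|\le\mu^{\aleph_0}=\mu$.

For γ < δ, let $t_C$ act on $G_\gamma$ as conjugation by $a_{C\cap\gamma}\in G_\gamma$. These actions are compatible, because $a_\alpha$ centralizes $G_\gamma$ for α ≥ γ. Put

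$$G_{\delta+1}=G_\delta\rtimes Q .$$

The elements $a_{C\cap\gamma}t_C$ form a copy of Q that centralizes $G_\gamma$, and so $G_\gamma Q\cong G_\gamma\times Q$. Thus $G_{\delta+1}=\bigcup_{\gamma<\delta}G_\gamma Q$ is locally finite.

Operation (ii), applied to the wreath scheme, shows that S contains the scheme $N\mapsto\langle N,a^d\rangle=N\times C_2$ over ⟨a⟩. Adjoining a basis of Q one element at a time, we get $G_\gamma\le_S G_\gamma Q$ whenever γ < δ and $a\in G_\gamma$.

**First properties.** Induction on β now gives $G_\alpha\le_S G_\beta$ for all ordinary α ≤ β. So $G_\alpha\le_S H$ for ordinary α, and in particular $G\le_S H$. Lemma 2 yields:

> (∗) If α is ordinary and X ⊆ H is finite, there is a finite $K\le G_\alpha$ such that $\langle X,g\rangle\cap G_\alpha\le\langle K,g\rangle$ for all $g\in G_\alpha$.

The ordinary steps ensure that H has size λ, is e.c., and is (λ, S)-full over G. They also make $G_\alpha$ e.c. for every limit α.

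### Every automorphism is inner

Let h ∈ Aut(H). The ordinals α with $h(G_\alpha)=G_\alpha$ form a club. Let E be the set of its members of uncountable cofinality. These are ordinary, and E is stationary since λ > ℵ₁. For α ∈ E, the group $h(D_\alpha)$ centralizes $G_\alpha$.

**Step 1.** *For each involution a, we have $h(a_\alpha)\in B_a$ for all large enough α ∈ E.*

Otherwise the counterexamples in $E\cap I_a$ are unbounded, so they have a limit point $\delta\in W_a$. Choose counterexamples α₀ < α₁ < ⋯ with supremum δ. Let Q be the group used at stage δ, and put

$$C=\{\alpha_n:n<\omega\},\qquad t=h(t_C),\qquad w_n=h(a_{\alpha_0}\cdots a_{\alpha_n})\in G_{\alpha_{n+1}} .$$

Both t and $w_n$ are involutions, and t acts on $G_{\alpha_{n+1}}$ as conjugation by $w_n$. Apply (∗) to δ + 1 and {t}. The resulting finite group K lies in $G_{\alpha_m}Q$ for some m.

Fix n ≥ m. Choose a successor ordinal γ with $\alpha_n<\gamma<\alpha_{n+1}$ and $w_n\in G_\gamma$. Put

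$$d=d_\gamma,\qquad L=\langle G_{\alpha_m},\ a_\alpha:\alpha\in I_a\cap\gamma\rangle\le G_\gamma,\qquad M=\langle L,d\rangle=(L\times L^d)\rtimes\langle d\rangle .$$

The group $M\le G_{\gamma+1}$ contains $a_\alpha$ for every $\alpha\in I_a$ with α ≤ γ; for α = γ this is because a ∈ L. So Q normalizes M, and ⟨K, d⟩ ≤ MQ. By the choice of K,

$$w_n\,d\,w_n=t\,d\,t\in\langle K,d\rangle\cap G_\delta\le MQ\cap G_\delta=M .$$

Hence $w_n\,w_n^{\,d}\in M\cap(G_\gamma\times D_\gamma)=L\times L^d$. It follows that $w_n\in L\le\langle G_{\alpha_m},B_a\rangle$.

Taking n = m and n = m + 1, we get

$$h(a_{\alpha_{m+1}})=w_mw_{m+1}\in\langle G_{\alpha_m},B_a\rangle=G_{\alpha_m}\times\langle a_\alpha:\alpha\in I_a,\ \alpha\ge\alpha_m\rangle .$$

This element centralizes the centreless group $G_{\alpha_m}$, so its first coordinate is trivial. It therefore lies in $B_a$, contrary to the choice of $\alpha_{m+1}$.

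**Step 2.** *There is a finite K ≤ H with h(g) ∈ ⟨K, g⟩ for all g ∈ H.*

By Step 1, for all α in the intersection of E with some club, we have $h(a_\alpha)\in B_a$ for every involution $a\in G_\alpha$. Fix such an α. Since involutions generate $G_\alpha$, the homomorphism $\varphi(g)=h(g_\alpha)$ maps $G_\alpha$ into D.

The involutions of $G_\alpha$ are conjugate, so their images under φ all have the same finite support U in the direct sum D. Thus $U\subseteq I_a$ and $\varphi(a)=a_U$ for every involution $a\in G_\alpha$. Since involutions generate,

$$\varphi(g)=\prod_{\gamma\in U}g_\gamma\qquad\text{for all }g\in G_\alpha .$$

Therefore $h(g)=h(d_\alpha)\varphi(g)h(d_\alpha)\in\langle X,g\rangle$, where $X=\{h(d_\alpha)\}\cup\{d_\gamma:\gamma\in U\}$. As $h(g)\in G_\alpha$, property (∗) gives a finite $K_\alpha\le G_\alpha$ with $h(g)\in\langle K_\alpha,g\rangle$ for all $g\in G_\alpha$.

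Each $K_\alpha$ lies in some $G_\beta$ with β < α. By Fodor's lemma one β works for stationarily many α. Since $G_\beta$ has at most μ finite subgroups, one group K equals $K_\alpha$ for unboundedly many α. This K is as required.

**Step 3.** *h is conjugation by an element of K.*

Take α ∈ E with $K\le G_\alpha$, and put $d=d_\alpha$. For an involution $a\in G_\alpha$, Step 2 gives $h(a_\alpha)\in K\times\langle a_\alpha\rangle$. This element is nontrivial and centralizes the centreless group $G_\alpha$, so it equals $a_\alpha$. Hence h fixes $D_\alpha$ pointwise. For $g\in G_\alpha$ we obtain

$$h(g)=h(d)\,g_\alpha\,h(d)=y\,g\,y^{-1},\qquad\text{where }y=h(d)\,d\in\langle K,d\rangle=(K\times K^d)\rtimes\langle d\rangle .$$

Conjugation by y maps $G_\alpha$ to itself rather than to $D_\alpha$, so $y\in K\times K^d$. Since $K^d$ centralizes $G_\alpha$, the automorphism h agrees on $G_\alpha$ with conjugation by some k ∈ K. As K is finite, one k works for unboundedly many α, and hence on all of H. This proves Theorem C. ∎

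## References

* [DG] M. Dugas and R. Göbel, *On locally finite p-groups and a problem of Philip Hall's*, J. Algebra 159 (1993), 115–138.
* [Ha] P. Hall, *Some constructions for locally finite groups*, J. London Math. Soc. 34 (1959), 305–319.
* [Hi] K. Hickin, *Complete universal locally finite groups*, Trans. Amer. Math. Soc. 239 (1978), 213–227.
* [Je] T. Jech, *Set Theory*, 3rd ed., Springer, 2003.
* [KW] O. H. Kegel and B. A. F. Wehrfritz, *Locally Finite Groups*, North-Holland, 1973.
* [KM] W. Kubiś and D. Mašulović, *Katětov functors*, Appl. Categ. Structures 25 (2017), 569–602.
* [PS] G. Paolini and S. Shelah, *The automorphism group of Hall's universal group*, arXiv:1703.10540.
* [Sh] S. Shelah, *Existentially closed locally finite groups* (Sh312), arXiv:1102.5578. Numbering follows the version of 26 August 2021.
* [Sh2] S. Shelah, *LF groups, aec amalgamation, few automorphisms*, arXiv:1901.09747.
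* [Th] S. Thomas, *Complete universal locally finite groups of large cardinality*, in Logic Colloquium '84, North-Holland, 1986.
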